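# Sharp local well-posedness for vortex sheets in incompressible elastodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wang and Zhang proved existence and uniqueness of three-dimensional incompressible elastic vortex sheets in $H^s$, for integers $s\ge3$ and graph interfaces, under a strict stability condition. We prove Hadamard well-posedness in every dimension $d\ge2$ and for every real $s>d/2+1$. The result needs no graph assumption, is uniform in the density ratio, and also covers current-vortex sheets in MHD. We then show that both hypotheses are sharp. If the strict stability condition fails, generic data have no solution on any time interval. In three dimensions the theorem is false for every $0<s\le5/2$.

## 1. Introduction

### 1.1 The problem

Let $d\ge2$ and $m\ge1$. Let $\Omega$ be a bounded connected open subset of $\mathbb T^k\times\mathbb R^{d-k}$ with smooth, possibly empty, boundary. A moving hypersurface $\Gamma_t$ divides $\Omega$ into phases $\Omega_t^\pm$. Their constant densities $\rho^\pm\ge0$ are normalized by $\rho^++\rho^-=1$. In each phase,

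$$
\partial_tu+u\cdot\nabla u+\nabla q=\sum_{j=1}^mF_j\cdot\nabla F_j,\qquad
\partial_tF_j+u\cdot\nabla F_j=F_j\cdot\nabla u,\qquad
\operatorname{div}u=\operatorname{div}F_j=0. \tag{1.1}
$$

The pressure is $\rho^\pm q^\pm$. The fields $u,F_j$ are tangent to $\partial\Omega$. On $\Gamma_t$, with unit normal $\mathbf n$ pointing into $\Omega_t^+$,

$$
u^\pm\cdot\mathbf n=\text{normal speed of }\Gamma_t,\qquad F_j^\pm\cdot\mathbf n=0,\qquad \rho^+q^+=\rho^-q^-. \tag{1.2}
$$

For $m=d$ this is neo-Hookean elastodynamics, and for $m=1$ it is ideal MHD. The *one-phase problem* keeps only the minus phase, with $\rho^-=1$ and $q^-=0$ on $\Gamma_t$.

Write $[u]=u^+-u^-$. The stability margin is

$$
\Lambda=\min_{x\in\Gamma}\ \min_{\xi\perp\mathbf n,\ |\xi|=1}\Big\{\sum_\pm\sum_j\rho^\pm(F_j^\pm\cdot\xi)^2-\rho^+\rho^-([u]\cdot\xi)^2\Big\}.
$$

The stability condition of [LWZ] is $\Lambda>0$. (Their introduction prints a factor $\frac12$ in $[u]$, but their proof uses $u^+-u^-$.)

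**Interfaces.** Fix an open collar in $\Omega$ with smooth coordinates $(y,r)\in\Sigma\times(-1,1)$, where $\Sigma=\{r=0\}$ is a closed manifold. Assume that $\Omega\setminus\Sigma$ has two components $D^\pm\supset\{\pm r>0\}$. A function $f:\Sigma\to(-1,1)$ defines an interface $\Gamma_f=\{r=f(y)\}$ and phases $\Omega_f^\pm$.

Every closed $C^2$ interface between two connected phases has this form: flow a nearby smooth hypersurface along a smooth transversal field. The setting of [LWZ] is $\Omega=\Sigma\times(-1,1)$ with $\Sigma=\mathbb T^2$.

**States.** An *$H^s$ state* is a tuple $\mathsf S=(\rho^+,f,u,F)$ such that:

- $f\in H^{s+1/2}(\Sigma)$ and $|f|<1$;
- $u^\pm,F_j^\pm\in H^s(\Omega_f^\pm)$ are divergence free and tangent to $\partial\Omega$;
- $[u]\cdot\mathbf n=F_j^\pm\cdot\mathbf n=0$ on $\Gamma_f$.

Its norm is the sum of these Sobolev norms. States converge if the densities converge, the functions $f$ converge in $H^{s+1/2}$, and the fields have extensions converging in $H^s(\Omega)$.

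An *$H^s$ solution* is a bounded family of states with $\sup|f|<1$ that solves (1.1)–(1.2) with $q^\pm\in L^\infty_tH^s$. Then $\partial_tf\in L^\infty_tH^{s-1/2}$ and $\partial_t(u,F)\in L^\infty_tH^{s-1}$. We use the representatives that are continuous in $(t,x)$.

### 1.2 Previous results

Li, Wang and Zhang [LWZ] proved existence and uniqueness in $L^\infty_tH^s$ when $\Lambda>0$, for $d=m=3$, graphs over $\mathbb T^2$ and integers $s\ge3$. They also treated the one-phase problem. Their method comes from the theorem of Sun, Wang and Zhang [SWZ] for $m=1$. To my knowledge, $s=3$ is the lowest regularity previously reached for either two-phase problem in three dimensions.

For $m=1$ and $d=3$, Liu and Xin [LX] allowed non-graph interfaces diffeomorphic to $\mathbb T^2$ and proved continuous dependence. Without surface tension they require $s=3k/2$ with an integer $k\ge3$.

For one-phase problems, the Taylor sign condition is a second stabilizing mechanism, and [GW, LWZ2] combine it with elasticity. Under the Taylor condition, Ifrim, Pineau, Tataru and Taylor [IPTT] reached $s>d/2+1$ for one-phase MHD; see also [HY]. These results do not cover vortex sheets.

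Ill-posedness of vortex sheets is classical when $F=0$ [Eb, Le, Wu]. With a magnetic field it has been studied near planar states [KH].

### 1.3 New results

**Theorem A (well-posedness).** *Let $s>d/2+1$ be real.*

1. *For each $K\ge1$ there are $T,C>0$, independent of $\rho^+\in[0,1]$, with the following property. Every $H^s$ state with norm at most $K$ and $\min(\Lambda,1-\|f\|_\infty)\ge1/K$ generates a unique $H^s$ solution on $[0,T]$. The solution is continuous in time as an $H^s$ state, has norm at most $C$, and satisfies $\min(\Lambda,1-\|f\|_\infty)\ge1/(2K)$.*
2. *If the initial state is in $H^\tau$ with $\tau>s$, the solution is a continuous $H^\tau$ solution on the same interval.*
3. *Let $\mathsf S$ be an $H^s$ solution with $\Lambda>0$ on $[0,T_1]$, and let $\mathsf S_n(0)\to\mathsf S(0)$. For large $n$ the solutions $\mathsf S_n$ exist on $[0,T_1]$, and $\mathsf S_n(t_n)\to\mathsf S(t)$ whenever $t_n\to t$.*
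4. *The same statements hold for the one-phase problem.*

This contains both main theorems of [LWZ]. The densities may vary in part 3, so it also gives the limit $\rho^+\to0$ in the full $H^s$ topology.

**Theorem B (the stability condition is necessary).** *Let $s>d/2+1$ and $\rho^\pm>0$. Fix the components $f_0,F_0$ of an $H^s$ state, and let $\mathcal V$ be the Hilbert space of all velocities $u_0$ completing them to a state. The set of $u_0$ that have $\Lambda\le0$ and admit an $H^s$ solution on some interval $[0,T]$ is meagre in $\mathcal V$. Moreover, $u_0$ is an interior point of the set of velocities admitting a local $H^s$ solution if and only if $\Lambda>0$.*

**Theorem C (the range of $s$ is sharp).** *Let $d=3$ and $0<s\le5/2$, or let $d=s=2$. Let $\Omega=\mathbb T^{d-1}\times(-1,1)$, $m\ge d-1$ and $\rho^\pm>0$. Consider the equilibrium*

$$f=0,\qquad u=0,\qquad F^+=0,\qquad F_j^-=e_j\ \ (j<d),\qquad F_j^-=0\ \ (j\ge d),$$

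*which has $\Lambda=\rho^->0$. For all $\delta,T,K>0$ there is a divergence-free $u_0^+\in C_c^\infty(\Omega_0^+)$ with $\|u_0^+\|_{H^s}<\delta$ such that the perturbed state has no smooth solution on $[0,T]$ obeying $|f|\le\frac12$ and $\|u^+(t)\|_{H^s}\le K$.*

Thus for $d=m=3$ and $s>0$, Theorem A holds exactly when $s>5/2$. Theorem C is deduced from the Euler ill-posedness theorems of Bourgain–Li [BL] and Luo [Lu]. It does not exclude lower regularity under additional nondegeneracy of $F$ in the interior.

### 1.4 Method

As in [SWZ, LWZ], we couple a wave equation for the interface to a transport system in the bulk. We use the cancellation between the two Dirichlet–Neumann operators exploited in [SZ, SWZ]. We prove it by reflection, which also gives the Lipschitz and tame bounds that we need.

In the bulk we transport one-forms, in the spirit of Weber's formula [Co]. This removes restrictions on the topology of the phases. The continuity argument follows Kato [Ka]. Theorem B uses a Lax–Mizohata type test with wave packets; compare [Me].

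## 2. Linear tools

In §§2–6, $s>d/2+1$ and $T\le1$. We write $\|\cdot\|_\mu$ for the $H^\mu$ norm and $\langle\nabla\rangle=(1-\Delta)^{1/2}$. The domain $D$ is $D^+$ or $D^-$, with outer normal $\nu$. We use the following standard facts.

**Products.** In dimension $d'$, if $\kappa>d'/2$,

$$\|ah\|_\mu\lesssim\|a\|_\kappa\|h\|_\mu\qquad(0\le\mu\le\kappa).\tag{2.1}$$

On a closed manifold this holds for $|\mu|\le\kappa$. For $\mu>\kappa$, add $\|a\|_\mu\|h\|_\kappa$ on the right. Also $H^1\cdot H^{s-2}\subset L^2$ in dimension $d$.

**Commutators** [La, T2]. On a closed manifold, let $\kappa>d'/2+1$ and let $P$ be a smooth differential operator of order $l\in\{1,2\}$. Then

$$\|[\langle\nabla\rangle^\mu,aP]h\|_0\lesssim\|a\|_\kappa\|h\|_{\mu+l-1}\qquad(0\le\mu\le\kappa).\tag{2.2}$$

For $\mu>\kappa$, add $\|a\|_\mu\|h\|_{\kappa+l-1}$ on the right.

**Composition** [IKT]. The $H^{s+1}$ diffeomorphisms form a topological group. It acts continuously, by bounded operators, on $H^\mu$ for $0\le\mu\le s+1$.

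**Hodge decomposition** [T1, Ch. 5, §9]. For $\sigma\ge1$, let $Z^\sigma(D)$ be the Hilbert space of one-forms $\alpha$ with $\alpha,d\alpha\in H^{\sigma-1}$. The Leray projection $\mathbb P$ maps $Z^\sigma$ boundedly to $H^\sigma$, and $\alpha-\mathbb P\alpha$ is exact. Indeed, $\mathbb P\alpha$ is $d^*\mathcal G\,d\alpha$ plus a finite-rank smooth term, where the Green operator $\mathcal G$ for absolute boundary conditions gains two derivatives.

**Lemma 2.1.** *Let $a\in H^s(D)$ be a uniformly positive symmetric matrix. Let $q\in H^1$ solve $\operatorname{div}(a\nabla q)=S$, with either $q$ or $\nu\cdot a\nabla q$ prescribed on each boundary component. Let $\mathcal D_\tau$ be the sum of $\|q\|_1$, $\|S\|_{\tau-2}$, the $H^{\tau-1/2}$ norm of the Dirichlet data and the $H^{\tau-3/2}$ norm of the conormal data. Then*

$$\|q\|_\tau\lesssim\mathcal D_\tau\quad(2\le\tau\le s+1),\qquad
\|q\|_\tau\lesssim\mathcal D_\tau+(1+\|a\|_{\tau-1})\|q\|_s\quad(\tau\ge s).$$

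*The constants depend on $a$ only through $\|a\|_s$ and its ellipticity.*

*Proof.* Write $a=a_1+a_2$, where $a_1$ is a mollification at scale $\varepsilon$. Then $\|a_1\|_{C^1}\lesssim1$ and $\|a_2\|_{s-1}\lesssim\varepsilon$. The classical estimate for $a_1$, proved by freezing coefficients, gives

$$\|q\|_\tau\le C(\mathcal D_\tau+\|a_2\nabla q\|_{\tau-1})+C_\varepsilon\|q\|_1,$$

with $C$ independent of $\varepsilon$. By (2.1), $\|a_2\nabla q\|_{\tau-1}\lesssim\varepsilon\|q\|_\tau$ for $\tau\le s$. For $\tau>s$ there is the extra term $\|a_2\|_{\tau-1}\|q\|_s$.

Absorbing $\varepsilon\|q\|_\tau$ gives the second estimate, and the first for $\tau\le s$. Together they give the first for $\tau\le s+1$. Approximating the coefficients and data by smooth ones turns these a priori bounds into regularity statements. ∎

Call a linear evolution problem *well posed in $X$* if data in $X$ and a source $G\in L^1X$ give a unique solution $V\in L^\infty X$, which is continuous in time and satisfies

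$$\|V(t)\|_X\le C_0e^{Ct}\Big(\|V(0)\|_X+\int_0^t\|G\|_X\Big).\tag{2.3}$$

Given vector fields $X_0,\dots,X_m$, define on $(m+1)$-tuples of differential forms

$$(\mathbb L\alpha)_0=L_{X_0}\alpha_0-\sum_jL_{X_j}\alpha_j,\qquad(\mathbb L\alpha)_j=L_{X_0}\alpha_j-L_{X_j}\alpha_0,$$

where $L_X$ is the Lie derivative. Let $\mathbb X$ be the same expression with $X\cdot\nabla$ in place of $L_X$. Then $\mathbb L=\mathbb X$ on functions, and $d\mathbb L=\mathbb Ld$. For $X_i\in C^1$ and $\alpha\in H^1$, the last identity holds in distributions, by approximation.

**Lemma 2.2.** *Let $X_i\in L^\infty H^s(D)$ be tangent to $\partial D$. Then $\partial_t+\mathbb X$ is well posed in $H^\mu(D)$ for $0\le\mu\le s$, and $\partial_t+\mathbb L$ is well posed in $Z^s$. Solutions in $L^\infty Z^s$ with source in $L^1Z^1$ satisfy (2.3) in $Z^1$. The constant $C_0$ is independent of the $X_i$.*

*Proof.* Extend the coefficients, data and source to a torus containing $\overline D$. There $\partial_t+\mathbb X$ is symmetric hyperbolic with Lipschitz coefficients, hence well posed in $L^2$. By (2.2) it is well posed in $H^\mu$. Restriction gives existence and (2.3), with $C_0$ determined by the extension operator.

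For uniqueness, let $\phi\in L^\infty L^2(D)$ solve the problem with zero data and source. Let $\chi_\varepsilon$ cut off an $\varepsilon$-layer at $\partial D$. Tangency gives $|X_i\cdot\nabla\chi_\varepsilon|\lesssim1$. So $\chi_\varepsilon\phi$ solves the system on the torus with a source tending to zero in $L^1L^2$. Hence $\phi=0$.

On forms, $\mathbb L-\mathbb X$ is multiplication by entries of $\nabla X_i\in H^{s-1}$. Thus $\partial_t+\mathbb L$ is well posed in $H^\mu$ for $0\le\mu\le s-1$. If $\alpha\in L^\infty H^{s-1}$ is a solution with source $G$, then $d\alpha\in L^\infty L^2$ is a solution with source $dG$. Uniqueness in $L^2$ and the estimates for two-forms give the claims about $Z^s$ and $Z^1$. ∎

For a vector field $w$ and a symmetric tensor $\gamma$ on $\Sigma$, put

$$\Box=\partial_t^2+2w\cdot\nabla\partial_t+(w\otimes w-\gamma):\nabla^2.$$

**Lemma 2.3.** *Let $w,\gamma\in L^\infty H^{s-1/2}(\Sigma)$ be Lipschitz in $(t,y)$, with $\gamma$ uniformly positive. Then $\Box h=G$ is well posed for $(h,\partial_th)\in H^{\mu+1}\times H^\mu$ when $0\le\mu\le s-\frac12$. The constant $C_0$ depends on the coefficients only through $\|(w,\gamma,\gamma^{-1})\|_{L^\infty}$.*

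*Proof.* We have $\Box h=(\partial_t+w\cdot\nabla)^2h-\operatorname{div}(\gamma\nabla h)+O(|\nabla h|)$. The case $\mu=0$ is the classical theory for Lipschitz coefficients, with energy

$$\int_\Sigma|\partial_th+w\cdot\nabla h|^2+\gamma(\nabla h,\nabla h)+h^2.$$

For $\mu>0$, apply this estimate to $\langle\nabla\rangle^\mu h$ and use (2.2). Existence follows by smoothing the coefficients. Continuity in time holds because $\langle\nabla\rangle^\mu h$ is an energy solution with source in $L^1L^2$. ∎

**Lemma 2.4.** *Suppose in addition that $X_i\in L^\infty H^\tau$ and $w,\gamma\in L^\infty H^{\tau-1/2}$ for some $\tau>s$. Let $\eta(t)$ be the sum of these norms at time $t$. Then the two problems are well posed in $Z^\tau$ and $H^{\tau+1/2}\times H^{\tau-1/2}$. Estimate (2.3) holds there with constants independent of $\eta$ if $\|G\|$ is replaced by $\|G\|+\eta\mathcal E$. Here $\mathcal E$ is the norm of the data plus the $L^1$ norm of the source in the spaces with $\tau=s$.*

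*Proof.* Apply Lemmas 2.2 and 2.3 with $\tau$ in place of $s$. In their energy estimates, use the forms of (2.1)–(2.2) for $\mu>\kappa$. The only term not already of the required type is $\|X\|_{\tau-1}\|\phi\|_s$, which occurs when $\tau>s+1$. By interpolation it is at most $C(\|X\|_\tau\|\phi\|_{s-1}+\|X\|_s\|\phi\|_{\tau-1})$. ∎

## 3. The reduced system

The unknown is $U=(\rho^+,f,\theta,\alpha)$, where $\theta$ will be $\partial_tf$. It lies in

$$Y^\sigma=\mathbb R\times H^{\sigma+1/2}(\Sigma)\times H^{\sigma-1/2}(\Sigma)\times\prod_\pm Z^\sigma(D^\pm)^{m+1},$$

whose norm we denote by $|U|_\sigma$. Fix $U_*\in Y^s$ with $|f_*|<1$, and let

$$\mathcal B=\{U:\ 0\le\rho^+\le1,\ |U|_s\le M,\ |U-U_*|_{s-1}\le\delta\}.$$

Here $M\ge|U_*|_s$ is arbitrary and $\delta=\delta(M)$ is small. Stability is not assumed in §§3–4.

A quantity $Q(U)$ has **level $k$** if, for $U,\tilde U\in\mathcal B$,

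$$\|Q(U)\|_{\tau+k}\le C_\tau(1+|U|_\tau)\quad(\tau\ge s),\tag{3.1}$$

$$\|Q(U)-Q(\tilde U)\|_{\sigma+k}\le C_\sigma|U-\tilde U|_\sigma\quad(1\le\sigma\le s).\tag{3.2}$$

Thus $f$ has level $\frac12$ and $\theta$ has level $-\frac12$. The trace theorem, (2.1) and Moser's composition estimate give four rules.

- A derivative lowers the level by $1$.
- The trace of a quantity of level $k\ge0$ has level $k-\frac12$.
- Products preserve level $k$ if $k\ge-1$ in the bulk, or $k\ge-\frac32$ on a hypersurface.
- Smooth functions preserve level $k$ if $k\ge0$ in the bulk, or $k\ge-\frac12$ on a hypersurface.

We identify functions on $\Gamma_f$ with functions of $y$. Let

$$\ell=r-f(y),\qquad N=\nabla\ell,\qquad\mathbf n=N/|N|,$$

and let $J_\Sigma$ be the surface Jacobian of $y\mapsto(y,f(y))$. On the interface, $N$, $\mathbf n$ and $J_\Sigma$ are smooth functions of $(y,f,\nabla f)$, so they have level $-\frac12$.

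### 3.1 An orthogonal flattening

**Lemma 3.1.** *There are a smooth function $\varpi>0$ on $\Sigma$ and diffeomorphisms $\Phi=\Phi_f$ of $\overline\Omega$, equal to the identity near $\partial\Omega$, such that*

$$\Phi(y,0)=(y,f(y)),\qquad\partial_r\Phi(y,0)=\varpi(y)\,\mathbf n(y).\tag{3.3}$$

*The map $\Phi$ has level $1$. Its derivative $\dot\Phi$ with respect to $f$ in the direction $\theta$ has level $0$. The formula for $\Phi_f$ depends on $f_*$ but not on $M$.*

*Proof.* Let $\chi\in C_c^\infty(-\frac12,\frac12)$ equal $1$ near $0$, and set

$$E(h_0,h_1)=\chi(r)e^{-r^2\langle\nabla_y\rangle^2}(h_0+rh_1).$$

At $r=0$ its value is $h_0$ and its $r$-derivative is $h_1$. Expansion in eigenfunctions shows that $E:H^{\tau-1/2}\times H^{\tau-3/2}\to H^\tau$ is bounded for $\tau\ge0$.

We first treat $f_*$. Let $\varphi_z$ be the flow of a compactly supported vector field on $(-1,1)$ that equals $\partial_r$ near $[-\|f_*\|_\infty,\|f_*\|_\infty]$. For smooth $f_1$ close to $f_*$ in $H^{s+1/2}$, the map

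$$\Psi_1(y,r)=\big(y,\ \varphi_{f_1(y)}(r)+E(f_*-f_1,0)\big)$$

has positive $r$-derivative in its last component. It is therefore an $H^{s+1}$ diffeomorphism taking $\Sigma$ to $\Gamma_{f_*}$.

There is a unique tangent field $\zeta\in H^{s-1/2}(\Sigma)$ such that $D\Psi_1(\partial_r+\zeta)=\varpi_*\mathbf n$, and here $0<\varpi_*\in H^{s-1/2}$. Let $\tilde\zeta(y,r)$ be the projection of $E(0,\zeta)$ onto $T_y\Sigma$. Since $H^{s+1}\subset C^2$, we have $\|\tilde\zeta(\cdot,r)\|_{C^1}=O(|r|)$. Hence

$$\Psi_2(y,r)=\big(\exp_y(\chi(r/\varepsilon)\tilde\zeta),\ r\big)$$

is a diffeomorphism for small $\varepsilon$. The map $\Phi_*=\Psi_1\circ\Psi_2$ satisfies (3.3) for $f_*$ and $\varpi_*$.

Now choose smooth $\Psi$ and $\varpi$ close to $\Phi_*$ and $\varpi_*$ in $H^{s+1}$ and $H^{s-1/2}$, with $\Psi$ the identity outside a compact part of the collar. Using addition in the flat ambient space, define

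$$\Phi_f=\Psi+E\big((y,f(y))-\Psi|_\Sigma,\ \varpi\mathbf n-\partial_r\Psi|_\Sigma\big).$$

This satisfies (3.3). The arguments of $E$ have levels $\frac12$ and $-\frac12$. Their derivatives in the direction $\theta$ have levels $-\frac12$ and $-\frac32$. This gives the levels of $\Phi$ and $\dot\Phi$. Finally, for small $\delta$ the map $\Phi_f$ is close to $\Phi_*$ in $H^s\subset C^1$, so it is a diffeomorphism. ∎

Put $g=D\Phi^TD\Phi$, $J=\det D\Phi$ and $a=Jg^{-1}$. These have level $0$, and the pulled-back Laplacian is $\Delta_g=J^{-1}\operatorname{div}(a\nabla\cdot)$. By the level of a function on $\Omega_f^\pm$ we mean the level of its composition with $\Phi$.

**Lemma 3.2.** *In Lemma 2.1 with this $a$, suppose that $S$ has level $-1$, the Dirichlet data vanish, and the conormal data have level $-\frac12$. In the pure Neumann case, normalize $\int q=0$. Then $q$ has level $1$.*

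*Proof.* Lax–Milgram controls the $H^1$ norm, and Lemma 2.1 gives (3.1). The difference $q-\tilde q$ solves the problem for $a$ with the differences of the data, plus the divergence and normal trace of $(\tilde a-a)\nabla\tilde q$. This field is $O(|U-\tilde U|_\sigma)$ in $H^\sigma$. Lemma 2.1 with $\tau=\sigma+1$ gives (3.2). ∎

### 3.2 Recovering the fields

Write $u^\flat$ for the one-form of a vector field $u$. Given $U$, define $u,F_j$ on $\Omega_f^\pm$ as follows. The tuple $v=\Phi^*(u^\flat,F_1^\flat,\dots,F_m^\flat)$ differs from $\alpha$ by exact forms, the fields are tangent to $\partial\Omega$, and

$$\operatorname{div}u^\pm=c^\pm,\quad\operatorname{div}F_j^\pm=0,\qquad u^\pm\cdot N=\theta,\quad F_j^\pm\cdot N=0\ \text{ on }\Gamma_f.\tag{3.4}$$

The constants $c^\pm$ are fixed by the divergence theorem: $c^\pm|\Omega_f^\pm|=\mp\int_{\Gamma_f}\theta/|N|$.

If we write $v=\mathbb P\alpha+d\phi$, these conditions are Neumann problems for $\phi$. Since $\mathbb P\alpha$ has level $0$, Lemma 3.2 shows that $v,u,F_j$ are uniquely determined and have level $0$.

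An $H^s$ state is recovered in this way from

$$U=\big(\rho^+,\ f,\ u\cdot N,\ \Phi^*(u^\flat,F_1^\flat,\dots,F_m^\flat)\big),\tag{3.5}$$

and in that case $c^\pm=0$.

Write $\hat u=u\circ\Phi$ and $\hat F_j=F_j\circ\Phi$. Define

$$X_0=D\Phi^{-1}(\hat u-\dot\Phi),\qquad X_j=D\Phi^{-1}\hat F_j,\qquad B_0=0,\qquad B_j=2\sum_i\hat F_{j,i}\,d\hat u_i.$$

The $X_i$ have level $0$ and are tangent to $\partial D^\pm$, because $N\cdot\dot\Phi=\theta$ on $\Sigma$. Both $B_j$ and $dB_j=2\sum_id\hat F_{j,i}\wedge d\hat u_i$ have level $-1$.

### 3.3 Dirichlet–Neumann operators

Let $\mathcal H^\pm\psi$ be the harmonic extension of $\psi$ from $\Gamma_f$ to $\Omega_f^\pm$, with zero normal derivative on $\partial\Omega$. Put

$$\mathcal N^\pm\psi=\mp\partial_{\mathbf n}\mathcal H^\pm\psi,\qquad\mathcal K=\mathcal N^+-\mathcal N^-,\qquad\mathcal N=\rho^-\mathcal N^++\rho^+\mathcal N^-.$$

In the next lemma, $\psi$ is an additional independent variable in a ball of $H^{s-1/2}(\Sigma)$, and $\|\psi\|_{\sigma-1/2}$ is added to $|U|_\sigma$.

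**Lemma 3.3.** *The quantities $\mathcal H^\pm\psi$, $\mathcal N^\pm\psi$ and $\mathcal K\psi$ have levels $0$, $-\frac32$ and $-\frac12$ respectively.*

*Proof.* Let $h^\pm=\mathcal H^\pm\psi\circ\Phi$, so that $J_\Sigma\mathcal N^\pm\psi=\nu\cdot a\nabla h^\pm$. Lemma 2.1 gives (3.1) for the first two quantities.

For (3.2), consider the problem $\operatorname{div}(a\nabla z+G)=0$, with $z$ given on $\Sigma$ and $\nu\cdot(a\nabla z+G)=0$ on $\partial\Omega$. It satisfies

$$\|z\|_\sigma+\|\nu\cdot(a\nabla z+G)\|_{H^{\sigma-3/2}(\Sigma)}\lesssim\|z\|_{H^{\sigma-1/2}(\Sigma)}+\|G\|_{\sigma-1}.$$

This holds for $\sigma=1$ by Lax–Milgram, for $\sigma=s$ by Lemma 2.1, and in between by interpolation. Apply it to $z=h-\tilde h$ and $G=(a-\tilde a)\nabla\tilde h$.

It remains to gain one derivative for $\mathcal K$. Let $\varrho$ be smooth, supported in the collar, and equal to $r$ for $|r|\le\frac12$. Then $\varrho h^\pm$ vanishes on $\partial D^\pm$, and

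$$\Delta_g(\varrho h^\pm)=2g^{ik}\partial_i\varrho\,\partial_kh^\pm+h^\pm\Delta_g\varrho$$

has level $-1$. By Lemma 3.2, $\varrho h^\pm$ has level $1$.

On $0<r<\frac12$, let $h^\sharp$ and $g^\sharp$ be the pullbacks of $h^-$ and $g$ by $(y,r)\mapsto(y,-r)$. Then $\Delta_{g^\sharp}h^\sharp=0$, and $r\nabla^2h^\sharp$ has level $-1$ by the preceding paragraph.

By (3.3), $\partial_r$ is $g$-orthogonal to $\Sigma$. Hence $g^\sharp=g$ at $r=0$, and $e^{ik}=g^{ik}-(g^\sharp)^{ik}$ satisfies

$$\frac{e^{ik}}r=\int_0^1(\partial_re^{ik})(y,\lambda r)\,d\lambda.$$

The dilation in the integrand has norm $O(\lambda^{-1/2})$ on every $H^\mu$ with $\mu\ge0$. So $e^{ik}/r$ has level $-1$. It follows that

$$\Delta_gh^\sharp=\frac{e^{ik}}r\;r\,\partial_i\partial_kh^\sharp+(\text{coefficients of level }-1)\cdot\nabla h^\sharp$$

has level $-1$.

Now $z=\chi(r)(h^+-h^\sharp)$ vanishes on $\partial D^+$, and $\Delta_gz$ has level $-1$. By Lemma 3.2, $z$ has level $1$. Finally, (3.3) gives

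$$\partial_rz|_\Sigma=\partial_rh^++\partial_rh^-=-\varpi\,\mathcal K\psi.\qquad∎$$

In particular, (3.2) with $U=\tilde U$ and density show that $\mathcal K$ is bounded on $H^{\sigma-1/2}$ for $1\le\sigma\le s$.

**Lemma 3.4.** *Let $G$ have level $-\frac32$ and $\int_{\Gamma_f}G=0$. Then $\mathcal N\psi=G$, $\int_\Sigma\psi=0$ has a unique solution, and it has level $-\frac12$.*

*Proof.* The form

$$\int_{\Gamma_f}\psi\,\mathcal N\psi=\sum_\pm\rho^\mp\|\nabla\mathcal H^\pm\psi\|_0^2$$

is coercive on mean-zero $H^{1/2}$. This is uniform in $\rho^+$, because both phases are connected. Thus $\psi$ exists, is unique, and satisfies $\|\psi\|_{1/2}\lesssim\|G\|_{-1/2}$.

Since $\mathcal N=\mathcal N^-+\rho^-\mathcal K$, the function $h^-$ has conormal data $J_\Sigma(G-\rho^-\mathcal K\psi)$. Lemma 2.1 gives

$$\|\psi\|_{\sigma-1/2}\lesssim\|G\|_{\sigma-3/2}+\|\psi\|_{\sigma-3/2}\qquad(2\le\sigma\le s).$$

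Iterate from $\sigma=2$ up to $s$, and then interpolate. This yields $\|\psi\|_{\sigma-1/2}\lesssim\|G\|_{\sigma-3/2}$ for $1\le\sigma\le s$. Applying this bound to

$$\mathcal N(\psi-\tilde\psi)=G-\tilde G-(\mathcal N-\tilde{\mathcal N})\tilde\psi$$

and using Lemma 3.3 proves (3.2).

For $\tau>s$, the second estimate of Lemma 2.1 and (3.1) for $\mathcal K\psi$ give

$$\|\psi\|_{\tau-1/2}\lesssim1+|U|_\tau+\|\psi\|_{\max(s,\tau-1)-1/2}.$$

Induction proves (3.1). ∎

### 3.4 The pressure and the interface equation

Put

$$\Pi=u\otimes u-\sum_jF_j\otimes F_j,\qquad S=\operatorname{tr}(\nabla u)^2-\sum_j\operatorname{tr}(\nabla F_j)^2.$$

A prime denotes the image of a vector or tensor under the projection $(y,r)\mapsto y$. On $\Gamma_f$, define

$$b^\pm=2(u^\pm)'\cdot\nabla\theta-\Pi^\pm:\nabla^2\ell=2(u^\pm)'\cdot\nabla\theta+(\Pi^\pm)':\nabla^2f+b_0^\pm.$$

Here $b_0^\pm$ is a smooth function of $(y,f,\nabla f,u^\pm,F^\pm)$. So $b_0^\pm$ has level $-\frac12$ and $b^\pm$ has level $-\frac32$.

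Let $q_0^\pm$ solve

$$-\Delta q_0=S\ \text{ in }\Omega_f^\pm,\qquad q_0=0\ \text{ on }\Gamma_f,\qquad\partial_\nu q_0=\Pi:\nabla\nu\ \text{ on }\partial\Omega.$$

It has level $1$ by Lemma 3.2. Let $c_\Gamma$ be the mean over $\Gamma_f$ of $[\partial_{\mathbf n}q_0+b/|N|]$. Define $\psi$ and $q^\pm$ by

$$\mathcal N\psi=\big[\partial_{\mathbf n}q_0+b/|N|\big]-c_\Gamma,\qquad q^\pm=q_0^\pm+\rho^\mp\mathcal H^\pm\psi.$$

By Lemmas 3.3 and 3.4, $\psi$ has level $-\frac12$ and $q^\pm$ has level $0$. By construction,

$$\rho^+q^+=\rho^-q^-,\qquad[b+N\cdot\nabla q]=c_\Gamma|N|\qquad\text{on }\Gamma_f.\tag{3.6}$$

The **reduced system** is

$$\partial_t\rho^+=0,\qquad\partial_tf=\theta,\qquad\partial_t\theta+\sum_\pm\rho^\pm(b^\pm+N\cdot\nabla q^\pm)=0,\qquad\partial_t\alpha+\mathbb L\alpha=B.\tag{3.7}$$

Its interface part is $\Box f=R$, where

$$w=\sum_\pm\rho^\pm(u^\pm)',\qquad\gamma=\sum_{\pm,j}\rho^\pm(F_j^\pm)'\otimes(F_j^\pm)'-\rho^+\rho^-[u]'\otimes[u]',$$

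$$R=\rho^+\rho^-|N|\,\mathcal K\psi-\sum_\pm\rho^\pm(b_0^\pm+N\cdot\nabla q_0^\pm).$$

**The quantities $w,\gamma,R$ all have level $-\frac12$.** The vectors $F_j^\pm$ and $[u]$ are tangent to $\Gamma_f$, and the projection maps $T\Gamma_f$ isomorphically onto $T\Sigma$. Hence $\gamma$ is everywhere positive definite exactly when $\Lambda>0$, and it has a negative direction somewhere exactly when $\Lambda<0$.

Write (3.7) as $\partial_tU+\mathcal A(U)U=\mathcal R(U)$, where $\mathcal R=(0,0,R,B)$ and

$$\mathcal A(U)\bar U=\big(0,\ -\bar\theta,\ 2w\cdot\nabla\bar\theta+(w\otimes w-\gamma):\nabla^2\bar f,\ \mathbb L\bar\alpha\big).$$

The levels just computed give, on $\mathcal B$,

$$|\mathcal R(U)|_\tau\lesssim1+|U|_\tau\quad(\tau\ge s),\qquad|\mathcal R(U)-\mathcal R(\tilde U)|_\sigma\lesssim|U-\tilde U|_\sigma\quad(1\le\sigma\le s),\tag{3.8}$$

$$|\mathcal A(U)\bar U|_{s-1}\lesssim|\bar U|_s,\qquad|(\mathcal A(U)-\mathcal A(\tilde U))\bar U|_1\lesssim|U-\tilde U|_1|\bar U|_s.\tag{3.9}$$

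For (3.9) we use $d\mathbb L=\mathbb Ld$, the bulk product $H^1\cdot H^{s-2}\subset L^2$, and the product $H^{1/2}\cdot H^{s-3/2}\subset H^{1/2}$ on $\Sigma$.

## 4. Equivalence with the original problem

**Proposition 4.1.**

(a) *A solution of (3.7) with values in $\mathcal B$, whose initial value comes from a state through (3.5), yields an $H^s$ solution.*

(b) *Every $H^s$ solution arises in this way for a short time, with $U_*=U(0)$, some $M$, and any sufficiently small $\delta$.*

*Proof.* In case (a), $U$ is Lipschitz in time in $Y^{s-1}$ by (3.8)–(3.9). So $\hat u,\hat F_j$ are Lipschitz in $H^{s-1}$ by (3.2). In case (b) the same holds by the chain rule, and hence $\theta=u\cdot N$ is Lipschitz in $H^{s-3/2}$.

In both cases, extend the fields across $\Gamma_t$. Then $u,F_j,\nabla_{t,x}\ell$ have continuous spatial gradients. They are also Lipschitz in $t$ with values in Hilbert spaces embedded in $C^0$. This justifies the following computations for almost every $t$.

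*Identities.* Let $D_t=\partial_t+u\cdot\nabla$ and

$$A=D_tu-\sum_jF_j\cdot\nabla F_j,\qquad W_j=D_tF_j-F_j\cdot\nabla u.$$

By (3.4),

$$\operatorname{div}A=\dot c+S,\qquad\operatorname{div}W_j=0.\tag{4.1}$$

On the interface, $D_t\ell=F_j\cdot\nabla\ell=0$. Differentiate these relations along $D_t$ and $F_j\cdot\nabla$, which are tangent to the space-time interface, and argue likewise on $\partial\Omega$. This gives

$$N\cdot A^\pm=\partial_t\theta+b^\pm,\quad N\cdot W_j=0\ \text{ on }\Gamma_t;\qquad\nu\cdot A=-\Pi:\nabla\nu,\quad\nu\cdot W_j=0\ \text{ on }\partial\Omega.\tag{4.2}$$

We also have $L_XY^\flat=(X\cdot\nabla Y)^\flat+\sum_iY_i\,dX_i$ and $\Phi^*(\partial_t+L_u)=(\partial_t+L_{X_0})\Phi^*$. Therefore

$$(\partial_t+\mathbb L)v=B+\Phi^*(A^\flat,W_1^\flat,\dots,W_m^\flat)+d\pi,\tag{4.3}$$

where $\pi_0=\frac12\big(|\hat u|^2-\sum_j|\hat F_j|^2\big)$ and $\pi_j=-\hat u\cdot\hat F_j$.

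*Proof of (a).* The tuple $v-\alpha$ is exact, and $\partial_t+\mathbb L$ commutes with $d$. So (4.3) and (3.7) show that $A$ and $W_j$ are gradients in each phase. A divergence-free gradient tangent to the boundary vanishes. Thus $W_j=0$ by (4.1)–(4.2).

Consider the gradient $\tilde A=A+\nabla q$. It is tangent to $\partial\Omega$ and has divergence $\dot c^\pm$. By (4.2), (3.7) and (3.6),

$$\sum_\pm\rho^\pm\,\mathbf n\cdot\tilde A^\pm=0,\qquad[\mathbf n\cdot\tilde A]=c_\Gamma.$$

Hence $\mathbf n\cdot\tilde A^\pm=\pm\rho^\mp c_\Gamma$, and the divergence theorem gives

$$\dot c^\pm|\Omega_t^\pm|=-\rho^\mp c_\Gamma|\Gamma_t|.$$

On the other hand, $\frac d{dt}|\Omega_t^\pm|=c^\pm|\Omega_t^\pm|$. Differentiating the constant $|\Omega_t^+|+|\Omega_t^-|$ twice, we find

$$c_\Gamma|\Gamma_t|=\sum_\pm(c^\pm)^2|\Omega_t^\pm|.$$

So $|\dot c^\pm|\lesssim(c^+)^2+(c^-)^2$. Since $c^\pm(0)=0$, we get $c^\pm=c_\Gamma=0$. Then $\tilde A=0$, and (1.1)–(1.2) hold.

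*Proof of (b).* Let $\bar q$ be the given pressure. Since $A=-\nabla\bar q$ and $W_j=0$, identity (4.3) reads $(\partial_t+\mathbb L)v=B+d\bar\pi$ with $\bar\pi\in L^\infty H^s$.

By Lemma 2.2, solve $(\partial_t+\mathbb X)\phi=\bar\pi$ with $\phi(0)=0$, and set $\alpha=v-d\phi$. Then $\alpha\in L^\infty Z^s$ solves the last equation of (3.7). The resulting $U$ is bounded in $Y^s$ and Lipschitz in $Y^{s-1}$, so it lies in $\mathcal B$ for a short time. The construction of §3.2 returns the given $u,F$.

By (4.1)–(4.2), $\bar q^\pm-q_0^\pm$ is harmonic with zero normal derivative on $\partial\Omega$. By (1.2), its trace on $\Gamma_t$ is $\rho^\mp\bar\psi$, where $\bar\psi=\bar q^++\bar q^-$.

The jump of the first identity in (4.2) gives $\mathcal N\bar\psi=[\partial_{\mathbf n}q_0+b/|N|]$. Hence $c_\Gamma=0$, $\bar\psi-\psi$ is constant, and $\nabla\bar q=\nabla q$. The $\rho^\pm$-weighted sum of the same identity is the equation for $\theta$. ∎

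## 5. Proof of Theorem A

**Step 1: local existence.** Suppose $\gamma(U_*)>0$, and let $M_0>|U_*|_s$. For any $M$, we can take $\delta$ so small that $\|(w,\gamma,\gamma^{-1})\|_{L^\infty}$ on $\mathcal B$ is at most twice its value at $U_*$. The constant $C_0\ge1$ from Lemmas 2.2 and 2.3 is then independent of $M$.

Set $M=2C_0M_0$ and fix such a $\delta$. Let $M'$ bound $|\mathcal R(U)-\mathcal A(U)\bar U|_{s-1}$ for $U\in\mathcal B$ and $|\bar U|_s\le M$. Consider data with

$$|U_0|_s\le M_0,\qquad|U_0-U_*|_{s-1}\le\delta/2.\tag{5.1}$$

Let $\mathcal P$ be the set of paths $[0,T]\to\mathcal B$ that are $M'$-Lipschitz in $Y^{s-1}$. By weak compactness, $\mathcal P$ is complete for the metric of $C([0,T];Y^1)$. Along such paths $w$ and $\gamma$ are uniformly Lipschitz in $(t,y)$, because $H^{s-3/2}(\Sigma)\subset L^\infty$.

For $U\in\mathcal P$, let $\bar U$ solve

$$\partial_t\bar U+\mathcal A(U)\bar U=\mathcal R(U),\qquad\bar U(0)=U_0.$$

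By Lemmas 2.2 and 2.3, $\bar U\in C([0,T];Y^s)$ and $|\bar U(t)|_s\le C_0e^{CT}(M_0+CT)$. Choose $T$ so that this is at most $M$ and $M'T\le\delta/2$. Then $\bar U\in\mathcal P$.

For two paths $U,V\in\mathcal P$, estimate (2.3) in $Y^1$ and (3.8)–(3.9) give

$$|\bar U(t)-\bar V(t)|_1\le C|\bar U(0)-\bar V(0)|_1+C\int_0^t|U-V|_1.\tag{5.2}$$

So $U\mapsto\bar U$ is a contraction for small $T$. Its fixed point solves (3.7) and lies in $C([0,T];Y^s)$. If $U_0$ comes from a state, Proposition 4.1(a) gives an $H^s$ solution. It is continuous in time as a state, by (3.2) and the continuity of composition.

**Step 2: uniqueness.** Take two $H^s$ solutions with the same stable initial state. By Proposition 4.1(b), (5.2) and Gronwall's inequality, they agree for a short time. Agreement is a closed condition in time, and the argument can be restarted at any stable state. So they agree as long as one of them stays stable.

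**Step 3: higher regularity.** Let $U_0\in Y^\tau$. By Lemma 2.4 and (3.8), the iterates starting from the constant path satisfy

$$|U^{n+1}(t)|_\tau\le C|U_0|_\tau+C\int_0^t(1+|U^n|_\tau).$$

They are therefore bounded in $L^\infty(0,T;Y^\tau)$, with the same $T$, and so is their limit. Applying Lemma 2.4 to the limit gives continuity in $Y^\tau$.

**Step 4: uniformity.** Suppose that for each $n$ there is a state satisfying the hypotheses of part 1 for which part 1 or part 2 fails with $T=1/n$ and $C=n$. Along a subsequence, $f_n\rightharpoonup f_*$ in $H^{s+1/2}$.

Use the flattening attached to $f_*$. The corresponding $U_n$ in (3.5) are bounded in $Y^s$, so a subsequence converges in $Y^{s-1}$ to some $U_*\in Y^s$. By (3.2), the fields and normals converge uniformly. Hence $U_*$ has $\Lambda\ge1/K$.

For large $n$, (5.1) holds. Steps 1–3 then give a common lifespan and a common bound. Moreover, $\Lambda$ and $\|f\|_\infty$ are uniformly Lipschitz in time. This contradiction proves parts 1 and 2.

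**Step 5: continuous dependence.** Let $U_n,U$ be solutions from Step 1 with $U_n(0)\to U(0)$ in $Y^s$. By (5.2) and interpolation, $U_n\to U$ in $C_tY^{s-1}$. So $(w_n,\gamma_n)\to(w,\gamma)$ uniformly, and $X_{i,n}\to X_i$ in $C_tH^{s-1}$.

Set $h_n=\langle\nabla\rangle^{s-1/2}f_n$ and $\beta_n=(\alpha_n,d\alpha_n)$, and define $h,\beta$ likewise. Move the commutators and the terms $\mathbb L_n-\mathbb X_n$ to the right side. This gives

$$\Box_nh_n=G_n,\qquad(\partial_t+\mathbb X_n)\beta_n=G_n'.$$

By (2.1), (2.2) and (3.2) with $\sigma=s$,

$$\|G_n-G\|_0+\|G_n'-G'\|_{s-1}\lesssim|U_n-U|_s.$$

The solution operators of these linear equations are uniformly bounded in $H^1\times L^2$ and $H^{s-1}$ respectively. They also converge strongly. By density, it suffices to check this for smooth data and sources. For those, the solution with the limiting coefficients lies in $C_t(H^2\times H^1)$, respectively $C_tH^s$. It therefore solves the $n$-th equation up to an error tending to zero in $L^1L^2$, respectively $L^1H^{s-1}$.

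Now compare $(h_n,\beta_n)$ with the solution of the $n$-th equations that has the limiting data and sources. We obtain

$$|U_n(t)-U(t)|_s\le o(1)+C\int_0^t|U_n-U|_s,$$

uniformly in $t$. Gronwall's inequality gives convergence in $C_tY^s$. A compact stable trajectory is covered by finitely many neighbourhoods of the form (5.1), so part 3 follows by iteration.

**Step 6: one phase.** Set $\rho^+=0$. Complete one-phase data by the construction of §3.2 with $\alpha^+=0$. Then $F^+=0$, and $u^+$ is a harmonic gradient depending continuously on the data. The minus phase of the resulting solution solves the one-phase problem.

Conversely, complete any one-phase solution in this way at each time. Then $\partial_tu^++u^+\cdot\nabla u^+$ is a gradient in $L^\infty H^{s-1}$, which defines $q^+$. We obtain a two-phase solution with $\rho^+=0$, so uniqueness transfers as well. ∎

## 6. Proof of Theorem B

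Take a velocity with $\Lambda<0$. There are $y_0\in\Sigma$, a covector $\xi$, and an open ball $\mathcal O\subset\mathcal V$ around this velocity such that the initial tensor satisfies $\gamma(y_0)(\xi,\xi)<0$ for all $u_0\in\mathcal O$.

Use local coordinates with $y_0=0$. Let $w_0,\gamma_0$ be the initial coefficients at $y_0$, and put $\beta=\sqrt{-\gamma_0(\xi,\xi)}$. These are bounded continuous functions of $u_0\in\mathcal O$.

Fix $\varphi\in C_c^\infty(\mathbb R^{d-1})$ with $\|\varphi\|_0=1$, and set

$$\varphi_\lambda(y)=\lambda^{(d-1)/4}\varphi(\lambda^{1/2}y)e^{i\lambda\xi\cdot y}.$$

Any such packet has $H^\mu$ norm $O(\lambda^\mu)$ for each real $\mu$. In particular, $\varphi_\lambda\rightharpoonup0$ in $L^2$ and $\lambda\varphi_\lambda\rightharpoonup0$ in $H^{-1}$.

Put $h_0=\langle\nabla\rangle^{s-1/2}f_0\in H^1$ and $h_1=\langle\nabla\rangle^{s-1/2}(u_0\cdot N)\in L^2$. Define

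$$I_\lambda(u_0)=\int\big(h_1+w_0\cdot\nabla h_0+\beta\lambda h_0\big)\varphi_\lambda\,dy.$$

**Step 1: if $u_0\in\mathcal O$ admits an $H^s$ solution, then $I_\lambda(u_0)=O(\lambda^{-1/2})$.**

By Proposition 4.1(b) and (2.2), on a short interval the function $h=\langle\nabla\rangle^{s-1/2}f$ satisfies

$$(h,\partial_th)\in L^\infty(H^1\times L^2),\qquad\Box h\in L^\infty L^2.$$

The coefficients of $\Box$ are Lipschitz in $(t,y)$. Freeze them by setting $\Box_0=(\partial_t+w_0\cdot\nabla)^2-\gamma_0:\nabla^2$. In the chart,

$$\Box_0h=G_0+\operatorname{div}_yG_1,\qquad G_0\in L^\infty L^2,\qquad|G_1|\lesssim(t+|y|)\,|\nabla_{t,y}h|.$$

Test this equation with $\phi_\lambda=e^{-\beta\lambda t}\varphi_\lambda(y-tw_0)$ on a short fixed interval $[0,t_0]$.

Since $\beta^2+\gamma_0(\xi,\xi)=0$, the terms of size $\lambda^2$ in $\Box_0\phi_\lambda$ cancel. The remaining terms are packets with coefficients $O(\lambda^{3/2})$. Therefore

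$$\|\Box_0\phi_\lambda(t)\|_{-1}\lesssim\lambda^{1/2}e^{-\beta\lambda t}.$$

On the support of $\phi_\lambda$ we have $|y|\lesssim t+\lambda^{-1/2}$. After integration by parts, the boundary term at $t=0$ is $-I_\lambda(u_0)$. Hence

$$|I_\lambda(u_0)|\lesssim e^{-\beta\lambda t_0}+\int_0^{t_0}\big(\lambda^{1/2}+1+\lambda(t+\lambda^{-1/2})\big)e^{-\beta\lambda t}\,dt\lesssim\lambda^{-1/2}.$$

**Step 2: this decay holds only on a meagre set.**

The sets

$$E_k=\{u_0\in\mathcal O:\ |I_\lambda(u_0)|\le k\lambda^{-1/2}\text{ for all }\lambda\ge k\},$$

for large integers $k$, are closed in $\mathcal O$. By Step 1 they cover the velocities in $\mathcal O$ that admit a solution.

Let $L_\lambda(u_0)=\int h_1\varphi_\lambda\,dy$, a linear functional on $\mathcal V$. Since $h_0$ is fixed, weak convergence of the packets shows that $I_\lambda-L_\lambda\to0$ uniformly on $\mathcal O$. If some $E_k$ contained a ball, we would therefore have $\|L_\lambda\|\to0$.

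By §3.2, however, $u_0\mapsto u_0\cdot N$ maps $\mathcal V$ onto $\{\theta\in H^{s-1/2}:\int_{\Gamma_{f_0}}\theta/|N|=0\}$. Thus $u_0\mapsto h_1$ maps $\mathcal V$ onto a closed hyperplane of $L^2$. The packets have constant norm and converge weakly to zero, so their projections onto this hyperplane have norms bounded below. The open mapping theorem gives $\liminf\|L_\lambda\|>0$.

So each $E_k$ is nowhere dense. Countably many balls $\mathcal O$ cover the open set $\{\Lambda<0\}$. Hence the velocities in this set that admit a solution form a meagre set.

**Step 3: the borderline $\Lambda=0$.**

Let the minimum defining $\Lambda$ be attained at $(x_0,\xi_0)$. There is a divergence-free $z\in H^s(\Omega_{f_0}^+)$, tangent to the boundary, with $z(x_0)\cdot\xi_0\ne0$.

To construct it, take volume-preserving local coordinates at $\Phi^{-1}(x_0)$ in which $D^+=\{x_d>0\}$, and let $\chi_0$ be a cutoff equal to $1$ near that point. The fields

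$$\zeta_i=\partial_d(x_d\chi_0)e_i-\partial_i(x_d\chi_0)e_d\qquad(i<d)$$

are divergence free and tangent, and they span the tangent space at that point. Take $z=(J^{-1}D\Phi\,\zeta_i)\circ\Phi^{-1}$ for a suitable $i$.

Adding $\varepsilon z$ to $u_0^+$, with a suitable sign of $\varepsilon$, strictly increases $|[u_0](x_0)\cdot\xi_0|$. This makes $\Lambda<0$. So the closed set $\{\Lambda=0\}$ is nowhere dense and lies in the closure of $\{\Lambda<0\}$.

This proves the first assertion. By Baire's theorem, every velocity with $\Lambda\le0$ is a limit of velocities with no solution. By Theorem A, every velocity in the open set $\{\Lambda>0\}$ has a solution. ∎

## 7. Proof of Theorem C

We use two results on the Euler equations in $\mathbb R^d$. Each holds for every $\varepsilon>0$.

- **Luo** [Lu, Theorem 1.1]. For $d=3$ and $0<s<5/2$, there is a divergence-free $v_0\in C_c^\infty$ with $\|v_0\|_{H^s}\le\varepsilon$. Its smooth solution $\bar v$ exists up to a time $t_*\le\varepsilon$ and satisfies $\|\bar v(t_*)\|_{\dot H^s}\ge1/\varepsilon$.
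- **Bourgain–Li** [BL, the 2D and 3D non-compact cases]. For $d=2,3$ and $s=d/2+1$, there is a divergence-free $v_0$ with $\|v_0\|_{H^s}\le\varepsilon$. It has a local finite-energy solution $\bar v$ with vorticity bounded in $L^1\cap L^\infty$, and $\bar v\notin L^\infty(0,t_0;H^s)$ for every $t_0>0$.

Suppose the theorem fails for some $\delta,T,K$. Then every perturbation of the stated kind has a smooth solution with the stated bounds.

**Step 1: an energy bound.** For these solutions $F^+\equiv0$, so $u^+$ solves the Euler equations. The energy

$$\sum_\pm\rho^\pm\int_{\Omega_t^\pm}\Big(|u|^2+\sum_j|F_j|^2\Big)$$

and the volume $|\Omega_t^-|$ are conserved. So is $\int_{\Omega_t^-}F_j$, because its time derivative is $\int_{\Omega_t^-}F_j\cdot\nabla u=0$.

The fields $F_j^-$ are initially constant. By Cauchy–Schwarz, $\int|F_j^-|^2$ therefore never falls below its initial value. Hence

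$$\|u^+(t)\|_{L^2}\le\|u_0^+\|_{L^2}.\tag{7.1}$$

**Step 2: rescaling.** Let $v_0\in H^s(\mathbb R^d)$ be divergence free with sufficiently small norm. Approximate it in $H^s$ by divergence-free fields $v_{0,n}\in C_c^\infty$.

Let $x_*=(0,\dots,0,\frac34)$. Let $0\le\chi_0\le1$ be a cutoff supported in the ball of radius $\frac18$ about $x_*$ and equal to $1$ near $x_*$. Choose $\varepsilon_n\to0$ so fast that

$$u_{0,n}^+(x)=\varepsilon_n^{s-d/2}v_{0,n}\big((x-x_*)/\varepsilon_n\big)$$

is supported where $\chi_0=1$. These data have $H^s$ norm below $\delta$. With $u_n^+$ the corresponding solutions, define

$$v_n(t,x)=\varepsilon_n^{d/2-s}(\chi_0u_n^+)\big(\varepsilon_n^{d/2+1-s}t,\ x_*+\varepsilon_nx\big).$$

Since $s\le d/2+1$, this is defined for $0\le t\le T$. It solves the Euler equations on balls exhausting $\mathbb R^d$. By (7.1) and the assumed bound,

$$\|v_n(t)\|_{L^2}\le\|v_{0,n}\|_{L^2},\qquad\|v_n(t)\|_{\dot H^s}\le CK.$$

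Let $\mathbb P$ now denote the Leray projection on $\mathbb R^d$. The gradient $v_n-\mathbb Pv_n$ is bounded in $L^2$ and harmonic on these balls. By the mean value property, it tends to zero locally uniformly.

For divergence-free $\phi\in C_c^\infty$ and large $n$, the derivative $\frac d{dt}\int v_n\cdot\phi=\int v_n\otimes v_n:\nabla\phi$ is uniformly bounded. By Arzelà–Ascoli and Rellich's theorem, a subsequence of $\mathbb Pv_n$, and hence of $v_n$, converges in $C([0,T];L^2_{\rm loc})$. The limit $v$ is a weak Euler solution with

$$v(0)=v_0,\qquad\|v(t)\|_{L^2}\le\|v_0\|_{L^2},\qquad\|v(t)\|_{\dot H^s}\le CK,\tag{7.2}$$

where $C$ is independent of $v_0$.

**Step 3: contradiction.** Take $v_0$ and $\bar v$ from the relevant result above, with $\varepsilon$ small compared with $\delta$, $T$ and $1/K$. The relative energy inequality [Wi] gives

$$e(t):=\|v(t)-\bar v(t)\|_{L^2}^2\le2\int_0^t\!\!\int|\nabla\bar v|\,|v-\bar v|^2.$$

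In Luo's case $\nabla\bar v$ is bounded, so $v=\bar v$.

In the endpoint case both velocities are bounded, and $\|\nabla\bar v\|_{L^p}\le Cp$ for $p\ge2$. As in Yudovich's argument, $e(t)\le Cp\int_0^te^{1-1/p}$, and so $e(t)\le(Ct)^p$. Letting $p\to\infty$ gives $v=\bar v$ for a short time.

In both cases (7.2) contradicts the growth of $\bar v$. ∎
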